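# Bosonic Particle-Correlated States beyond Pairs

Claude

*Autonomous unpublished manuscript*

## Abstract

A Bosonic Particle-Correlated State (BPCS) of $N=l\times n$ bosons is the symmetrized $n$-fold tensor power of one $l$-boson block. Jiang found numerically that pure blocks with $l=2$ reproduce the two-particle Reduced Density Matrix (RDM) of the two-site Bose-Hubbard ground state to within two percent. I prove that blocks with $l=4$ reduce this error to $O(1/N)$, uniformly in the repulsive coupling, for the ground state and at all times after an interaction quench. No smaller pure block makes the error vanish. On a regular lattice of $d$ sites, blocks with $l=qd$ give the $q$-particle RDM with error $O(N^{-1/2})$. I then determine how well the ansatz represents arbitrary states. For a fixed number of modes and large $N$, the worst-case error of pure blocks is of exact order $l^{-2}$, whereas mixed blocks with $l=q$ are asymptotically exact. For trapped gases with infinitely many modes, the limiting error of pure blocks is at most $3q/l$.

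## 1 Introduction

> More is different.
> – Philip W. Anderson

A many-body ansatz is useful when a few parameters account for the few-particle correlations that experiments measure. The product ansatz does this for a single condensate, but not for a fragmented one. Jiang [1] proposed replacing the condensate orbital by an $l$-boson state $\sigma$, which I call a *block*:

$$\Gamma_{\sigma,n}\propto\mathcal P_S\,\sigma^{\otimes n}\,\mathcal P_S,\qquad N=ln. \tag{1}$$

Here $\mathcal P_S$ projects onto the symmetric subspace. The number of parameters does not depend on $N$. This paper asks how large the block must be to reach a given accuracy.

### 1.1 Historical Remarks

For a pure block with $l=2$, Eq. (1) is the Pair-Correlated State (PCS). Leggett [2] used it as a number-conserving Bogoliubov wavefunction, and Dziarmaga and Sacha [3] extended that use to inhomogeneous gases. Jiang [1] and Jiang, Tacla, and Caves [4] found its large-$N$ RDMs and tested it on the two-site Bose-Hubbard model. For $N=200$, Ref. [1] reports a ground-state error below two percent. For a quench with $N=1000$, it reports that the error of the closest PCS does not grow over the simulated interval. These are the closest earlier works. Their tests are numerical and restricted to $l=2$.

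Particular larger blocks occur elsewhere. Koashi and Ueda [5] found singlet trios in spin-2 condensates, and Wang and Zheng [6] found an exact quartet ground state on the Haldane sphere. I know of no earlier general error bound for Eq. (1).

The quantum de Finetti theorem [7, 8], whose optimal rate was obtained by Jeronimo, Wu, and Xu [9], approximates bosonic RDMs by mixtures of condensates. It is the starting point here, but it does not say which mixtures a block of given size can produce.

### 1.2 Outline of the Results

Let $\rho^{(q)}_\Gamma$ be the $q$-particle RDM, normalized to unit trace, of a pure or mixed $N$-boson state $\Gamma$. Let $T(A,B)=\frac12\|A-B\|_1$. Throughout, $l$ divides $N$. The error of the ansatz is

$$\mathcal E^{(q)}_l(\Gamma)=\inf_{\sigma\ \mathrm{pure}}T\big(\rho^{(q)}_\Gamma,\ \rho^{(q)}_{\Gamma_{\sigma,n}}\big). \tag{2}$$

As in the quench test of Ref. [1], the block is fitted to the exact state.

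In Sec. 3, I consider the Bose-Hubbard model on a regular graph with $d\ge2$ sites,

$$\mathcal H=-\tau\sum_{\langle jk\rangle}\big(a_j^\dagger a_k+a_k^\dagger a_j\big)+\frac u2\sum_j\mathcal N_j(\mathcal N_j-1),\qquad \tau\ge0,\ u>0. \tag{3}$$

The *quench* is the evolution under $\mathcal H$ of the uniform condensate $\varPsi_0$.

**Result 1.** Let $\Gamma$ be a ground state of $\mathcal H$, or the quench state at any time. With constants independent of $\tau$, $u$, $N$, and time,

$$\mathcal E^{(q)}_{qd}(\Gamma)\le\frac{C_{d,q}}{\sqrt N},\qquad\text{and}\qquad \mathcal E^{(2)}_4(\Gamma)\le\frac CN\quad\text{if } d=2. \tag{4}$$

For $d=2$ and each $l\le3$, the supremum of $\mathcal E_l^{(2)}$ over ground states does not tend to zero as $N\to\infty$.

In Sec. 4, I drop all assumptions on the state.

**Result 2.** For $d\ge2$ modes and $q\ge2$, there are an absolute constant $c>0$ and a constant $C_{d,q}$ such that

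$$\frac c{l^2}\le\sup_\Gamma\mathcal E_l^{(q)}(\Gamma)\le\frac{C_{d,q}}{l^2}\qquad\text{whenever } N\ge C_{d,q}\,l^2. \tag{5}$$

If mixed blocks are allowed, $l=q$ gives error at most $C_{d,q}(\log N)/N$ for every $\Gamma$.

In Sec. 5, I remove the restriction to finitely many modes.

**Result 3.** Let the one-particle space be separable and infinite dimensional, and let $l\ge4$. If the one-particle RDMs of the $N$-boson states $\Gamma_N$ lie in a trace-norm compact set, then

$$\limsup_{N\to\infty}\mathcal E_l^{(q)}(\Gamma_N)\le\frac{3q}l. \tag{6}$$

## 2 The Husimi Representation

Until Sec. 5, the one-particle space is $\mathbb C^d$. Positive constants $c$ and $C$ depend only on $d$ and $q$ and can change from line to line. Since $T\le1$, the upper bounds need only be proved for large $N$.

Let $z$ be a unit vector, taken up to phase, and let $dz$ be the unitarily invariant probability measure. The Husimi measure of $\Gamma$ is the probability measure

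$$d\mu_\Gamma\propto\langle z^{\otimes N}|\Gamma|z^{\otimes N}\rangle\,dz .$$

Write $M_q(\mu)=\int(|z\rangle\langle z|)^{\otimes q}\,d\mu$. The quantitative de Finetti theorem [7, 8] states that every $N$-boson state satisfies

$$T\big(\rho^{(q)}_\Gamma,\ M_q(\mu_\Gamma)\big)\le\frac{2qd}N. \tag{7}$$

A pure block $\psi$ corresponds to the polynomial $f(z)=\langle\psi|z^{\otimes l}\rangle$. Up to normalization, every nonzero homogeneous polynomial of degree $l$ arises in this way. Because $\mathcal P_S$ fixes $z^{\otimes N}$, the Husimi measure of the resulting BPCS is

$$d\mu\propto|f(z)|^{2n}\,dz. \tag{8}$$

The task is therefore to match prescribed moments with a measure of the form (8).

Two elementary tools will be used repeatedly. The first is a variant of moment matching in exponential families [10]. Let $m(\theta)$ be a continuous vector field on the Euclidean ball $|\theta|\le\epsilon$, and let $\gamma\ge0$. Then

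$$\theta\cdot\big(m_*-m(\theta)\big)\le\epsilon\gamma\ \text{ for all } |\theta|=\epsilon\quad\Longrightarrow\quad\min_{|\theta|\le\epsilon}|m_*-m(\theta)|\le\gamma. \tag{9}$$

To see this, map $\theta$ to the point of the ball nearest to $\theta+m_*-m(\theta)$. Brouwer's theorem gives a fixed point. There, either $m(\theta)=m_*$, or $|\theta|=\epsilon$ and $m_*-m(\theta)$ is a positive multiple of $\theta$. Both cases give Eq. (9).

For the second tool, let $g$ be a real function on a fixed compact manifold of dimension $D$, with $|g|\le\frac12$ and Lipschitz constant at most $C$. For large $k$,

$$\frac{\int(\max g-g)\,(1+g)^k}{\int(1+g)^k}\le C\,\frac{\log k}k. \tag{10}$$

Indeed, a ball of radius $1/k$ around a maximum contributes at least $ck^{-D}(1+\max g)^k$ to the denominator. The set where $\max g-g\ge s$ thus has probability at most $Ck^De^{-2ks/3}$. Taking $s=C(\log k)/k$ proves Eq. (10).

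## 3 Applying Particle-Correlated States to Bose-Hubbard Models

### 3.1 Number-Squeezed States

On a regular graph, $\varPsi_0$ minimizes the hopping energy. The interaction equals $\frac u2\sum_j(\mathcal N_j-N/d)^2$ up to a constant. Any state whose energy is at most that of $\varPsi_0$ therefore has number fluctuations no larger than those of $\varPsi_0$:

$$\sum_j\big\langle(\mathcal N_j-N/d)^2\big\rangle\le N(1-1/d). \tag{11}$$

This covers the ground states and, by energy conservation, the quench at all times. I prove the first bound in Eq. (4) for every $\Gamma$ obeying Eq. (11).

Write $z_j=\sqrt{s_j}\,e^{i\phi_j}$. Under $dz$, the populations $s_j$ are uniform on the simplex and independent of the uniform phases. Define

$$y^2=\sum_j(s_j-1/d)^2,\qquad \hat z_j=e^{i\phi_j}/\sqrt d,$$

so that $|z-\hat z|\le\sqrt d\,y$. If $P_j$ projects onto site $j$, then $y^2$ is the expectation of $A=\sum_j(P_j-1/d)^{\otimes2}$ in $z^{\otimes2}$. Moreover,

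$$N(N-1)\operatorname{tr}\big(\rho_\Gamma^{(2)}A\big)=\sum_j\big\langle(\mathcal N_j-N/d)^2\big\rangle-N(1-1/d)\le0 .$$

Equation (7) now gives

$$\int y^2\,d\mu_\Gamma\le C/N. \tag{12}$$

We need a block that keeps the populations equal while allowing the phase distribution to be tuned. Let $G$ be a Hermitian matrix on $(\mathbb C^d)^{\otimes q}$ with Hilbert-Schmidt norm at most a small constant $\epsilon$. Put

$$f_G(z)=f_0(z)\Big[1+d^{-q}\sum_{\mathbf a,\mathbf b}G_{\mathbf a\mathbf b}\prod_{i=1}^q\frac{z_{b_i}}{z_{a_i}}\Big],\qquad f_0(z)=\prod_{j=1}^d\big(\sqrt d\,z_j\big)^q. \tag{13}$$

The denominators cancel, so $f_G$ is a homogeneous polynomial of degree $qd$. Let $g(\phi)=\langle\hat z^{\otimes q}|G|\hat z^{\otimes q}\rangle$ and $p=1+g$.

For small $y$, the bracket in Eq. (13) is $1+g(\phi-i\beta)$, where $\beta_j=\frac12\log(ds_j)=O(y)$. Since $g$ is a real trigonometric polynomial, the term linear in $\beta$ is purely imaginary. Hence

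$$|f_G|^2=|f_0|^2p^2+O(\epsilon y^2).$$

This also holds when $y$ is bounded away from zero, because $f_G-f_0$ and $p-1$ are $O(\epsilon)$. The function $|f_0|^2=\prod_j(ds_j)^q$ has a unique, nondegenerate maximum on the simplex, equal to $1$, at $y=0$. For small enough $\epsilon$ we therefore have, everywhere,

$$p^2(1-Cy^2)\le|f_G|^2\le p^2(1-cy^2). \tag{14}$$

Raise Eq. (14) to the $n$th power, using the lower bound only for $y\le n^{-1/2}$, and integrate over the simplex. For the measure $\mu_G\propto|f_G|^{2n}dz$ and any function $h(\phi)\ge0$, this gives

$$\int y^2\,d\mu_G\le\frac Cn,\qquad\int h\,d\mu_G\le C\,\frac{\int h\,p^{2n}\,d\phi}{\int p^{2n}\,d\phi}. \tag{15}$$

Let $m(G)$ and $m_*$ be the averages of $(|\hat z\rangle\langle\hat z|)^{\otimes q}$ under $\mu_G$ and $\mu_\Gamma$. By Eqs. (15) and (10),

$$\operatorname{tr}G\big(m_*-m(G)\big)\le\int(\max g-g)\,d\mu_G\le C\,\frac{\log n}n .$$

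Equation (9) supplies a $G$ with $\|m(G)-m_*\|_2\le C(\log n)/n$. By Eqs. (12) and (15), replacing $\hat z$ by $z$ changes either average by $O(N^{-1/2})$. Together with Eq. (7), this proves the first bound in Eq. (4).

### 3.2 The Two-Site Case

For $d=2$, the quench state is invariant under exchange of the sites. So is the ground state, which is unique for even $N$. I prove the $O(1/N)$ bound for every exchange-invariant $\Gamma$ obeying Eq. (11).

Let $(X,Y,Z)$ be the Bloch vector of $z$, so that $y^2=Z^2/2$. The matrix $M_2(\mu)$ is an affine function of the first and second moments of this vector. Exchange symmetry makes the averages of $Y$, $Z$, $XY$, and $XZ$ vanish.

The error (2) is invariant under one-particle unitaries. We may therefore rotate about the $X$ axis until the average of $YZ$ vanishes, taking $Z$ along the principal direction with the smaller second moment. Equation (12) survives this rotation. Since $X^2+Y^2+Z^2=1$, only

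$$m_*=\int(X,X^2)\,d\mu_\Gamma$$

remains to be matched.

Choosing $G=\theta_1\,\sigma_x\otimes1+\theta_2\,\sigma_x\otimes\sigma_x$ in Eq. (13) gives the quartet

$$f_\theta=(2z_1z_2)^2+\theta_1(2z_1z_2)(z_1^2+z_2^2)+\theta_2(z_1^2+z_2^2)^2, \tag{16}$$

where $\theta$ ranges over a small fixed disc in $\mathbb R^2$. Its modulus is invariant under exchange and under complex conjugation. The same five averages thus vanish for $\mu_\theta$, and Eq. (15) gives $\int Z^2d\mu_\theta\le C/N$.

Let $m(\theta)=\int(X,X^2)\,d\mu_\theta$ and

$$h(x)=\max_{|x'|\le1}\big(\theta_1x'+\theta_2x'^2\big)-\big(\theta_1x+\theta_2x^2\big).$$

With $\phi$ the relative phase, $|X-\cos\phi|\le Z^2$. Also, $p=\max p-h(\cos\phi)$, so $e^{-4nh}\le(p/\max p)^{2n}\le e^{-nh}$. Equation (15) then yields

$$\theta\cdot\big(m_*-m(\theta)\big)\le\int h(X)\,d\mu_\theta\le\frac Cn+C\,\frac{\int_0^\pi h\,e^{-nh}\,d\phi}{\int_0^\pi e^{-4nh}\,d\phi}, \tag{17}$$

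where $h=h(\cos\phi)$ in the last two integrals.

Let $L(s)$ be the length of $\{\phi\in[0,\pi]:h(\cos\phi)\le s\}$. For $\theta\neq0$ and $k\ge1$, we have $L(ks)\le CkL(s)$. There are two cases to check.

(i) If $\theta_2\le0$, then $h$ is convex with minimum zero. Its sublevel sets at heights $s$ and $ks$ are intervals $I\subset I'$ with $|I'|\le k|I|$. An interval $I\subset[-1,1]$ at distance $D(I)$ from $\{\pm1\}$ has angular length comparable to $|I|/\sqrt{|I|+D(I)}$. Since $|I|+D(I)\le2\big(|I'|+D(I')\big)$, the claim follows.

(ii) If $\theta_2>0$, we may reflect $x$ so that $\theta_1\ge0$. Then $h(x)=(1-x)[\theta_1+\theta_2(1+x)]$. On $[0,1]$ this is within a factor of two of $(\theta_1+\theta_2)(1-x)$, and $h(-x)\ge h(x)$. Thus $L(s)$ is comparable to $\min\{1,\sqrt{s/(\theta_1+\theta_2)}\}$, and the claim follows again.

Consequently,

$$\int_0^\pi he^{-nh}d\phi\le\frac1n\sum_{k\ge1}ke^{1-k}L(k/n)\le\frac CnL(1/n)\le\frac Cn\int_0^\pi e^{-4nh}d\phi .$$

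The right side of Eq. (17) is therefore $O(1/N)$. Equations (9) and (7) give $\mathcal E_4^{(2)}(\Gamma)\le C/N$. The construction uses only three real parameters: $\theta_1$, $\theta_2$, and the rotation angle.

### 3.3 Pairs and Triples

I first exclude $l=3$. This also excludes $l=1$, since a cubic can be the cube of a linear form.

At $\tau=0$ and even $N$, the ground state is the twin-Fock state, whose Husimi measure tends to the uniform measure on the equator. Suppose cubics $f_N$, normalized by $\max|f_N|=1$, approximate it with vanishing error. Along a subsequence, $f_N\to f$ uniformly, and the measures (8) converge to a measure $\mu$ supported where $|f|=1$. Matching the moments forces $\mu$ onto the equator, with

$$\int\zeta^k\,d\mu=0\quad\text{for } k=\pm1,\pm2,\qquad \zeta=z_2/z_1 .$$

Write $F(\zeta)=f(1,\zeta)=\sum_kF_k\zeta^k$. Stationarity of $|F|^2/(1+|\zeta|^2)^3$ on the support of $\mu$ gives $\sum_k(k-\frac32)F_k\zeta^k=0$ there. Multiplying by $\zeta^{-1}$ or $\zeta^{-2}$ and integrating, we get $F_1=F_2=0$. Thus $f=F_0z_1^3+F_3z_2^3$ with $|F_0|,|F_3|\le1$. This gives $|f|\le2^{-1/2}$ on the equator, a contradiction.

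For $l=2$, let $\lambda_1\ge\lambda_2$ be the Schmidt coefficients of the block, and let $\mathbf e$ be the Bloch vector of its first Schmidt orbital. That orbital holds $2k$ particles with probability proportional to

$$\binom{2k}k\binom{2n-2k}{n-k}\lambda_1^{2k}\lambda_2^{2n-2k}.$$

This is the discrete arcsine law for $W=2k/n-1$, tilted by $e^{sW}$ with $s=n\log(\lambda_1/\lambda_2)$. Pass to a subsequence on which $s$ converges in $[0,\infty]$. Then $W$ converges in law to $\cos\phi$ with weight $e^{s\cos\phi}d\phi$, or to $1$ if $s=\infty$.

We thus recover the Bessel-function moments of Refs. [1, 4]. With $\chi_k=I_k(s)/I_0(s)$, the mean Bloch vector tends to $\chi_1\mathbf e$, and the second moment along $\mathbf e$ tends to $(1+\chi_2)/2$. The state is invariant under rotation by $\pi$ about $\mathbf e$, so $\mathbf e$ is a principal axis. Its second moment is at least $\frac12$ and is therefore the largest.

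Now take $u=1$ and $\tau=2\kappa/N$, with $\kappa$ small and fixed. In Schwinger operators, $\mathcal H=J_z^2-4\kappa J_x/N$ up to a constant. The unperturbed gap is $1$ and the perturbation has norm $2\kappa$, so perturbation theory converges uniformly in $N$. As $N\to\infty$, the unnormalized amplitudes at $J_z=0,\pm1,\pm2$ are $1$, $\kappa$, and $\kappa^2/4$, with a remainder of norm $O(\kappa^3)$. Hence

$$\langle X\rangle=2\kappa+O(\kappa^3),\qquad 2\langle X^2\rangle-1=\tfrac32\kappa^2+O(\kappa^3).$$

A PCS with vanishing error would need $\chi_1$ and $\chi_2$ to equal these two numbers. But $\chi_2=\frac12\chi_1^2+O(\chi_1^4)=2\kappa^2+O(\kappa^4)$. This contradiction completes Result 1.

Pairs also fail in the quench. At $\tau=0$, even $N$, and $t=\pi\hbar/2u$, the evolution operator is, up to a phase,

$$e^{-i\pi J_z^2/2}=\tfrac12(1-i)+\tfrac12(1+i)(-1)^{J_z}.$$

It produces the familiar cat state [11], with $\langle X\rangle=0$ and $\langle X^2\rangle\to1$. Testing with $\sigma_{\mathbf e}\otimes1$ and $\sigma_x\otimes\sigma_x$ bounds the limiting error of any PCS from below by $\max\{\chi_1/2,(1-\chi_2)/4\}$. Since $\chi_2\le\chi_1$, this is at least $1/6$. For the same state, the quartet error is $O(1/N)$.

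## 4 Arbitrary States

For large $n$, the measure (8) concentrates at the maxima of $|f|$. A polynomial of degree $l$ resolves distances of order $l^{-1/2}$. I show that the RDMs feel this limited resolution only at fourth order, and that the fourth-order error cannot be removed.

### 4.1 Separating the Condensates

Define $\operatorname{dist}(z,z')=\sqrt{1-|\langle z,z'\rangle|^2}$, and let $M=\binom{d+q-1}q^2$. For any probability measure $\mu$ and all $\delta\le\delta_0(d,q)$, I construct a probability measure $\nu$ with at most $3M$ atoms, at mutual distances at least $\delta$, such that

$$T\big(M_q(\mu),M_q(\nu)\big)\le C\delta^4. \tag{18}$$

By Carathéodory's theorem, we may assume that $\mu$ has at most $M$ atoms. Start with $r=\delta$, and let each atom be the center of its own cluster. Whenever two centers are closer than $100Mr$, merge their clusters, keep one center, and replace $r$ by $(100M+1)r$. The process stops in fewer than $M$ steps, with $\delta\le r\le C\delta$. Each atom is then within $r$ of its center, and the centers are at least $100Mr$ apart.

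Around a center $v$, use the chart $z=(v+w)/|v+w|$ with $w\perp v$. For small $w$ and $w'$, the distance between the corresponding points lies between $\frac12|w-w'|$ and $|w-w'|$. Let the atoms of the cluster have weights $p_i$ and barycenter $\bar w$. Write their positions as $\bar w+x_ie_i$, where $e_i$ is a unit vector, $0\le x_i\le4r$, and $i=1,2,\ldots$.

Set $b_i=8ri$ and $a_i=b_i+x_i$. Replace the $i$th atom by three atoms, with weights

$$\frac{p_ix_i^2}{a_i(a_i+b_i)}\ \text{ at }\bar w+a_ie_i,\qquad\frac{p_ix_i^2}{b_i(a_i+b_i)}\ \text{ at }\bar w-b_ie_i,\qquad p_i\Big(1-\frac{x_i^2}{a_ib_i}\Big)\ \text{ at }\bar w. \tag{19}$$

These weights are nonnegative and sum to $p_i$. Their first three moments about $\bar w$, along $e_i$, are $0$, $p_ix_i^2$, and $p_ix_i^3$. Since $\sum_ip_ix_ie_i=0$, the cluster as a whole keeps all its moments through third order. The new atoms lie within $(8M+6)r$ of the center, so Taylor's theorem gives Eq. (18).

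It remains to check the separation. The atoms at $\bar w$ merge into one. The others are at least $8r$ from $\bar w$ in the chart. Those with the same $i$ lie on opposite sides of $\bar w$, and those with different $i$ have distances from $\bar w$ that differ by at least $4r$. Different clusters remain at least $(84M-12)r$ apart. All distances are therefore at least $\delta$.

### 4.2 Building the Block

I now prove the upper bound in Eq. (5) for $n\ge l$. We choose, in this order, a small constant $\alpha$, a large constant $K$, and a large constant $l_0$. The case $l<l_0$ is absorbed into $C_{d,q}$.

Apply Sec. 4.1 to $\mu_\Gamma$ with $\delta=K/\sqrt l$. Discard atoms of weight below $l^{-2}$ and renormalize. At a total cost $O(l^{-2})$, we obtain at most $3M$ points $v_j$, separated by $K/\sqrt l$, with weights $\omega_j\ge l^{-2}$.

Following the use of peak sections in complex geometry [12, 13], place one peak near each point:

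$$f(z)=\sum_je^{t_j}\,\langle v_j,z\rangle^{l-1}\,\big\langle v_j+\sqrt l\,a_j,\ z\big\rangle. \tag{20}$$

The real numbers $t_j$ adjust the heights, and the vectors $a_j\perp v_j$ adjust the positions. They range over $|t_j|,|a_j|\le\alpha$. With $x=\sqrt l\,\operatorname{dist}(z,v_j)$, the $j$th term has modulus at most

$$e^\alpha(1+\alpha x)\,e^{-x^2/4}. \tag{21}$$

The $j$th *cell* consists of the rays through $v_j+w/\sqrt l$, with $w\perp v_j$ and $|w|\le1$. For large $K$ the cells are disjoint, and Eq. (21) gives

$$g_j(w):=f\big(v_j+w/\sqrt l\big)=e^{t_j}\big(1+\langle a_j,w\rangle\big)+R_j(w),\qquad|R_j|\le\alpha^2\ \text{ for }|w|\le2 .$$

The remainder is holomorphic, so Cauchy's estimates control its derivatives in the cell.

In this chart, $dz$ is a $d$-dependent constant times $l^{1-d}(1+|w|^2/l)^{-d}dw$. The density of the measure (8) is thus $e^{-2nV_j}$, up to a factor common to all cells, where

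$$V_j(w)=\frac{N+d}{2n}\log\Big(1+\frac{|w|^2}l\Big)-\log|g_j(w)|=\frac12|w-a_j|^2-t_j+O(\alpha^2). \tag{22}$$

For $l\ge l_0$, the remainder is $O(\alpha^2)$ together with its first two derivatives, with constants independent of $\alpha$ and $K$.

Hence $V_j$ has Hessian at least $\frac12$ and an interior minimum at $w_j^*=a_j+O(\alpha^2)$. Apply the divergence theorem to $(w-w_j^*)e^{-2nV_j}$. The boundary flux is nonnegative, and $(w-w_j^*)\cdot\nabla V_j\ge\frac12|w-w_j^*|^2$. The average within the cell therefore satisfies

$$\big\langle|w-w_j^*|^2\big\rangle_j\le\frac{2d-2}n. \tag{23}$$

Let $Z_j=\int_{|w|\le1}e^{-2nV_j}dw$. For $n\ge l\ge l_0$, Eqs. (22) and (23) and the bound $\omega_j\ge l^{-2}$ imply

$$\frac1{2n}\log\frac{Z_j}{\omega_j}=t_j+O(\alpha^2),\qquad\langle w\rangle_j=a_j+O(\alpha^2).$$

For small $\alpha$, the continuous map

$$(t_j,a_j)_j\longmapsto\Big(t_j-\frac1{2n}\log\frac{Z_j}{\omega_j},\ \ a_j-\langle w\rangle_j\Big)_j$$

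consequently sends the parameter set into itself. At a Brouwer fixed point, $Z_j=\omega_j$ and $\langle w\rangle_j=0$ exactly.

Expand $(|z\rangle\langle z|)^{\otimes q}$ about $v_j$ in powers of $w/\sqrt l$. The linear term averages to zero, and Eq. (23) bounds the average of the remainder by $C/(nl)$.

Outside the cells, $x\ge1/\sqrt2$ for every $j$, and $x<K/2$ for at most one $j$. Equation (21) then gives $|f|\le0.9$. The outside region thus has probability at most $Cl^{d-1}(0.9)^{2n}\le Cl^{-2}$.

Adding these errors to those of Eqs. (7) and (18), we find $\mathcal E_l^{(q)}(\Gamma)\le C/l^2$ for every $\Gamma$ and every $N\ge l^2$.

### 4.3 The Lower Bound

The lower bound is attained by a double-Fock state with a small second fragment. Its Husimi measure lies near a circle too small for the block to resolve. Since partial traces contract the trace distance, it suffices to take $q=2$. Constants in this subsection are absolute, except for $C_d$.

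Choose a small $r>0$, and set $\epsilon=r/\sqrt l$ and $\eta=r^6$. Let $\Gamma$ be the Fock state $|N-k,k,0,\ldots,0\rangle$, where $k$ is the integer nearest to $N\epsilon^2$. Suppose a block $f$, normalized by $\max|f|=1$, has error at most $c/l^2$. Here $c$ is small depending on $r$, and $N\ge C_dl^2$ with $C_d$ large.

Define $x=|z_2|^2$, $t=\sum_{j\ge3}|z_j|^2$, and $\xi=\bar z_1z_2$. Each of $(x-\epsilon^2)^2$, $t$, $\xi$, and $\xi^2$ is the expectation in $z^{\otimes2}$ of an operator of norm at most one. In $\rho_\Gamma^{(2)}$, the first operator has expectation at most $(k/N-\epsilon^2)^2\le N^{-2}$, and the others have expectation zero. By Eq. (7), the measure (8) obeys

$$\int(x-\epsilon^2)^2d\mu,\quad\int t\,d\mu,\quad\Big|\int\xi\,d\mu\Big|,\quad\Big|\int\xi^2d\mu\Big|\ \le\ \Delta:=\frac{5c}{l^2}. \tag{24}$$

The coherent-state resolution of the identity gives $\int|f|^{2n}dz\ge\binom{N+d-1}{d-1}^{-1}$. Thus $|f|<1-\eta$ has probability at most $(N+1)^{d-1}e^{-2n\eta}$, which is small because $n\ge\sqrt{C_dN}$. Combining this with Markov's inequality, the set

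$$A=\big\{\,|f|\ge1-\eta,\ \ |x-\epsilon^2|\le\eta\epsilon^2,\ \ t\le\eta^2/l\,\big\}$$

has $\mu(A)\ge0.99$. On $A$, we have $0.9\epsilon\le|\xi|\le1.1\epsilon$.

I claim that $\xi$ takes three values on $A$ at mutual distances at least $\epsilon/10$. Otherwise, all its values on $A$ lie within $\epsilon/10$ of two of them, $\xi_1$ and $\xi_2$, which may coincide. The function $Q=(\xi-\xi_1)(\xi-\xi_2)$ then satisfies $|Q|\le0.22\epsilon^2$ on $A$, and $|Q|\le5\epsilon^2+2|x-\epsilon^2|$ everywhere. Equation (24) gives

$$0.81\epsilon^2-2\Delta\le\Big|\int Q\,d\mu\Big|\le0.27\epsilon^2+2\sqrt\Delta,$$

which is false for small $c$. This proves the claim.

Now put $g(w)=f(1,w/\sqrt l)$ for $w\in\mathbb C^{d-1}$. We have $|g|\le(1+|w|^2/l)^{l/2}\le e^{|w|^2/2}$. Cauchy's estimates along complex lines bound its first three derivatives on $|w|\le1$ by absolute constants.

In this chart, the three points just found have first coordinates $\zeta_1,\zeta_2,\zeta_3$ satisfying

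$$|\zeta_i|^2=r^2\big(1+O(r^2)\big),\qquad|\zeta_i-\zeta_j|\ge r/20\quad(i\ne j).$$

Their remaining coordinates have norm at most $2\eta$. Set $F(\zeta)=g(\zeta,0,\ldots,0)$ and

$$\Phi(\zeta)=\log|F(\zeta)|^2-l\log\big(1+|\zeta|^2/l\big).$$

Then $\Phi\le0$ everywhere, while $\Phi(\zeta_i)\ge-C\eta$. It follows that $|F|\ge\frac12$ on a disc of absolute radius about the origin. On this disc, $H=F'/F$ is holomorphic, and both $H''$ and the Hessian of $\Phi$ are bounded.

A nonpositive function with bounded Hessian has gradient $O(\sqrt\eta)$ at interior points where its value is at least $-C\eta$. Applying this to $\Phi$ at $\zeta_i$ gives

$$H(\zeta_i)=\bar\zeta_i+O(r^3)=\frac{r^2}{\zeta_i}+O(r^3).$$

The second divided difference of $H$ at the three points is therefore

$$\frac{r^2}{\zeta_1\zeta_2\zeta_3}+O(r),$$

whose modulus exceeds $1/(2r)$. By the Hermite-Genocchi formula, that modulus is at most $\frac12\sup|H''|\le C$. For small $r$ this is a contradiction, and Eq. (5) is proved.

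### 4.4 Mixed Blocks

The preceding obstruction comes from the holomorphy of $f$, and it disappears for mixed blocks. Take $l=q$ and $\sigma\propto1+G$, where $G$ is Hermitian on the symmetric $q$-particle space and $\|G\|_2\le\frac12$. The Husimi measure of the state (1) is

$$d\mu_G\propto\big(1+g(z)\big)^n\,dz,\qquad g(z)=\langle z^{\otimes q}|G|z^{\otimes q}\rangle .$$

By Eq. (10), $\operatorname{tr}G\big(M_q(\mu_\Gamma)-M_q(\mu_G)\big)\le C(\log n)/n$. Equations (9) and (7) then give a mixed block with error $O\big((\log N)/N\big)$. This completes Result 2.

## 5 Infinitely Many Modes

The compactness assumption of Result 3 holds whenever $\operatorname{tr}(h\rho^{(1)})$ is bounded for a trap Hamiltonian $h\ge0$ with compact resolvent. In particular, it holds at all times for a gas in a fixed confining trap with repulsive interactions and bounded energy per particle.

Under this assumption, the strong de Finetti theorem [14] states that every subsequence has a further subsequence along which $\rho^{(q)}_{\Gamma_N}\to M_q(\mu)$ in trace norm. Here $\mu$ is a probability measure on unit vectors. Such an $M_q(\mu)$ is a trace-norm limit of finite mixtures. It therefore suffices to approximate

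$$\sum_{j=1}^m\omega_j\big(|v_j\rangle\langle v_j|\big)^{\otimes q},$$

with $m$ fixed and $\omega_j>0$, to within $3q/l+o(1)$.

The idea is to label each condensate with an otherwise empty orbital. Choose $m$ orthonormal orbitals that are orthogonal to all the $v_j$, with creation operators $b_j^\dagger$. Let the block be created by

$$\mathcal A^\dagger=\sum_{j=1}^m\omega_j^{1/2n}\,\big(a_{v_j}^\dagger\big)^{l-3}\big(b_j^\dagger\big)^3. \tag{25}$$

Expand $(\mathcal A^\dagger)^n|\mathrm{vac}\rangle\big/\sqrt{(N-3n)!\,(3n)!}$ into terms indexed by $n_1+\cdots+n_m=n$. Different terms have different occupations of the label orbitals, so they are orthogonal. The term with $n_j=n$ is $\sqrt{\omega_j}\,|\varPhi_j\rangle$, where $\varPhi_j$ is the normalized double-Fock state with $N-3n$ particles in $v_j$ and $3n$ in its label orbital.

All other terms are negligible. A product of $k$ creation operators for unit vectors, applied to the vacuum, has squared norm at most $k!$. With $B=n!/\prod_jn_j!$, the squared norm of a term is thus at most

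$$B^2\,\frac{\prod_j(3n_j)!}{(3n)!}\le\frac1B. \tag{26}$$

The inequality holds because concatenating three words with letter counts $n_j$ gives $B^3$ distinct words with letter counts $3n_j$.

Suppose the largest $n_j$ equals $n-k$, with $k\ge1$. Then $k\le n(1-1/m)$, and

$$B\ge\binom nk\ge\Big(\frac nk\Big)^k\ge\Big(\frac m{m-1}\Big)^k .$$

There are at most $m(k+1)^m$ such terms. By dominated convergence in $k$, their total squared norm tends to zero as $n\to\infty$.

The BPCS therefore approaches $\sum_j\sqrt{\omega_j}\,|\varPhi_j\rangle$ in norm. For $3n>q$, the label orbitals remove all cross terms from its $q$-particle RDM. In the state $\varPhi_j$, the probability that $q$ given particles include one from the label orbital is at most $3q/l$. Otherwise, they are in the state $v_j^{\otimes q}$. This proves Eq. (6).

The bounds derived here say how well the ansatz can represent a state, and their constants have not been optimized. They do not bound the error of projected equations of motion, such as those derived for pairs in Ref. [1]. That problem remains open, as does the question of whether the rate $1/l$ in Eq. (6) can be improved to $1/l^2$.
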